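\documentclass[11pt]{article}
\usepackage{geometry,amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{ob}[thm]{Observation}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{conj}[thm]{Conjecture}
\newtheorem{clm}{Claim}[thm]
\renewcommand{\theclm}{\thethm.\Alph{clm}}

\newcommand{\gt}{\gamma_t}
\newcommand{\gLT}{\gamma_t^L}
\newcommand{\smallqed}{{\tiny ($\Box$)}}
\newenvironment{claimproof}{\noindent\emph{Proof of claim.}}{~\smallqed\par\medskip}

\begin{document}

\title{Locating-Total Dominating Sets in Twin-Free Graphs:\\ a Proof of the Two-Thirds Conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A set $D$ of vertices of a graph $G$ is a locating-total dominating set if the sets $N(v)\cap D$ are nonempty for all vertices $v$ and pairwise distinct for the vertices $v$ outside $D$. The least size of such a set is denoted by $\gLT(G)$. Foucaud and Henning proved that $\gLT(G)\le \frac34 n$ for twin-free graphs of order $n$ without isolated vertices, and conjectured that $\frac34$ can be replaced by $\frac23$. We prove their conjecture. In fact, the bound $\frac23n$ holds whenever $G$ has no three mutual twins and no component of order at most~$2$, and it follows from a tight bound that allows arbitrary twins. We also show that the only connected twin-free graphs with $\gLT(G)=\frac23n$ are the $6$-cycle and the $2$-coronas of nontrivial connected graphs. Finally, the constant $\frac23$ cannot be lowered for large connected graphs of minimum degree~$2$, which answers a question of the same authors in the negative.
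\end{abstract}

\section{Introduction}

A \emph{total dominating set}, or TD-set, of a graph $G$ is a set of vertices that contains a neighbor of each vertex of $G$. A set $D$ is \emph{locating} if no two vertices outside $D$ have the same neighbors in $D$. A set with both properties is a \emph{locating-total dominating set}, or LTD-set. The least sizes of a TD-set and of an LTD-set are the \emph{total domination number} $\gt(G)$ and the \emph{location-total domination number} $\gLT(G)$. Location was combined with domination by Slater~\cite{S88}, and with total domination by Haynes, Henning and Howard~\cite{HHH06}.

Cockayne, Dawes and Hedetniemi~\cite{CDH80} showed that $\gt(G)\le\frac23n$ for connected graphs of order $n\ge3$. Stars and complete graphs show that this bound does not carry over to $\gLT$: a locating set can omit only one vertex from a set of mutual twins. In this paper we show that twins are the only obstruction, and that they become one only when there are three of them together.

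\medskip
\noindent\textbf{Definitions and notations.}
Graphs are finite and simple. We write $V$ for the vertex set of $G$, $N(v)$ and $N[v]$ for the open and closed neighborhoods of $v$, and $G[S]$ for the subgraph induced by $S$. We abbreviate $S\cup\{v\}$ and $S\setminus\{v\}$ to $S+v$ and $S-v$. A \emph{leaf} is a vertex of degree~$1$, and a graph is \emph{nontrivial} if it has at least two vertices. The \emph{$2$-corona} of a graph $H$ is formed by adding, for each vertex $v$ of $H$, two new vertices $v',v''$ and the edges $vv'$ and $v'v''$.

The \emph{trace} of a vertex $v$ on a set $S$ is $N_S(v)=N(v)\cap S$. For disjoint sets $S$ and $U$, we say that $S$ \emph{identifies} $U$ if the vertices of $U$ have nonempty and pairwise distinct traces on $S$.

A vertex $w$ \emph{separates} two vertices $u$ and $v$ if $w\notin\{u,v\}$ and $w$ is adjacent to exactly one of them. Distinct vertices $u$ and $v$ are \emph{twins} if no vertex separates them, that is, if $N(u)=N(v)$ or $N[u]=N[v]$. A graph without twins is \emph{twin-free}. Being equal or twins is an equivalence relation, whose classes are the \emph{twin classes}. We define
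\[
s(G)=\sum_{T}\max\{|T|-2,\,0\},
\]
where $T$ ranges over the twin classes. Thus $s(G)=0$ exactly when $G$ has no three mutual twins.

\medskip
\noindent\textbf{Conjectures and known results.}
Our subject is the following conjecture.

\begin{conj}[Foucaud, Henning~\cite{FH16}]\label{conj}
If $G$ is twin-free, has order $n$ and has no isolated vertex, then $\gLT(G)\le\frac23n$.
\end{conj}

Foucaud and Henning~\cite{FH16} proved the weaker bound $\frac34n$, which to our knowledge has remained the best general one. They also proved the conjecture for graphs without $4$-cycles, and determined the extremal graphs in that class. The conjecture is further known for line graphs~\cite{FH17} and, by work of Chakraborty, Foucaud, Hakanen, Henning and Wagler~\cite{CFHHW24}, for cobipartite, split, block and subcubic graphs. Henning and L\"owenstein~\cite{HL12} had earlier obtained a stronger bound for claw-free cubic graphs.

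For locating-dominating sets, where only the vertices outside the set need a neighbor in it, the corresponding conjectured bound is $\frac12n$~\cite{GGM14,FHLS16}. Bousquet, Chuet, Falgas-Ravry, Jacques and Morelle~\cite{BCFJM24} proved the bound $\lceil\frac58n\rceil$ for that problem.

\medskip
\noindent\textbf{Our results.}
In Section~\ref{sec:general} we prove that
\[
\gLT(G)\le\frac{2n+s(G)}{3}
\]
for every graph whose components have order at least~$3$. This implies Conjecture~\ref{conj}. In Section~\ref{sec:extremal} we determine all twin-free graphs with $\gLT(G)=\frac23n$, which removes the hypothesis on $4$-cycles from the characterization in~\cite{FH16}. Section~\ref{sec:mindegree} answers a question from~\cite{FH16} on graphs of minimum degree~$2$, and Section~\ref{sec:conclu} contains closing remarks.

The proof of the bound $\frac34n$ enlarges a minimum TD-set. We start instead from a minimum LTD-set $D$, take a minimal subset $B$ of $D$ that identifies $X=V\setminus D$, and show that in a twin-free graph $B\cup X$ is again an LTD-set, provided that $D$ is well chosen. Several ingredients come from earlier work. The inequality $|B|\le|X|$ is a form of Bondy's theorem~\cite{B72}; that theorem is applied to cobipartite graphs in~\cite{CFHHW24}, and a similar count appears in~\cite{BCFJM24}. Grouping vertices by their traces and comparing several locating sets is the method of~\cite{GGM14,FHLS16,FH16,BCFJM24}, and the last assertion of Claim~\ref{c:exchange} has a counterpart in those papers. Choosing a minimum dominating set that induces as many edges as possible is a device of Bollob\'as and Cockayne~\cite{BC79}.

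\section{Preliminaries}\label{sec:prelim}

We verify that sets are LTD-sets by means of the following restatement of the definition.

\begin{ob}\label{ob:LTD}
A set $S$ is an LTD-set of $G$ if and only if $S$ identifies $V\setminus S$ and $G[S]$ has no isolated vertex.
\end{ob}

The next lemma is Bondy's theorem~\cite{B72}, together with the information that its usual proof gives in the case of equality. We use an auxiliary symbol $r$, whose trace on every set is declared to be empty.

\begin{lem}\label{l:bondy}
Suppose that $B$ identifies $X$ and that no proper subset of $B$ does. Then every vertex of $B$ has a neighbor in $X$, and $|B|\le|X|$. If $|B|=|X|$, then there are a tree $F$ on $X+r$, rooted at $r$, and a bijection $b\mapsto x_b$ from $B$ to $X$, such that for every $b\in B$:
\begin{enumerate}
\item[(a)] the neighbors of $b$ in $X$ are $x_b$ and its descendants in $F$;
\item[(b)] $x_b$ and its parent are the only two nodes of $F$ with the same trace on $B-b$.
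\end{enumerate}
\end{lem}

\begin{proof}
The elements of $X+r$ have distinct traces on $B$. By minimality, for each $b\in B$ there are two of them whose traces differ exactly in $b$. In particular, $b$ has a neighbor in $X$. Join one such pair by an edge labeled $b$, and let $F$ be the resulting graph, which has $|B|$ edges. The set of labels on a trail of $F$ is the symmetric difference of the traces of its ends. Hence $F$ has no cycle, and $|B|\le|X|$.

If $|B|=|X|$, then $F$ is a tree. Let $x_b$ be the end of the edge labeled $b$ that is farther from $r$. The trace of $x\in X$ on $B$ is the set of labels on the path from $r$ to $x$, which gives~(a). Two distinct nodes have the same trace on $B-b$ exactly when the path between them is the edge labeled $b$, which gives~(b).
\end{proof}

A \emph{base} of an LTD-set $D$ is an inclusion-wise minimal subset of $D$ that identifies $V\setminus D$. We call $(D,B)$ a \emph{good pair} if $D$ is a minimum LTD-set, $B$ is a base of $D$, and every component of $G[D]$ of order~$2$ meets $B$. With a good pair we associate the sets
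\[
X=V\setminus D,\qquad Z=D\setminus B,
\]
\[
C=\{c\in Z : N_D(z)=\{c\}\text{ for some }z\in B\},\qquad A=Z\setminus C.
\]
For each $c\in C$ we fix a vertex $z_c\in B$ with $N_D(z_c)=\{c\}$. Note that $z_c$ separates $c$ from every other vertex of $Z$.

A \emph{mate} of a vertex $v\in Z$ is a vertex of $X$ with the same trace on $D-v$ as $v$. Since $B\subseteq D-v$ identifies $X$, the mate of $v$, if it exists, is the unique vertex of $X$ with the same trace on $B$ as $v$. In particular, a vertex that has a mate has a neighbor in $B$.

\begin{lem}\label{l:good}
Let $(D,B)$ be a good pair.
\begin{enumerate}
\item[(a)] If $v\in A$, then $D-v$ is a TD-set and $v$ has a mate.
\item[(b)] The set $B\cup X$ is a TD-set, and any two vertices of $Z$ with the same trace on $B\cup X$ are twins.
\end{enumerate}
\end{lem}

\begin{proof}
(a) Call $v\in Z$ \emph{needed} if $N_D(z)=\{v\}$ for some $z\in D$. If $v\in Z$ is not needed, then every vertex of $D$ has a neighbor in $D-v$. So does every vertex of $X$, since $B\subseteq D-v$. Thus $D-v$ is a TD-set, and by the minimality of $D$ it is not locating. As $B$ identifies $X$, it follows that $v$ has a mate.

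It remains to show that no $v\in A$ is needed. Suppose that $N_D(z)=\{v\}$ with $z\in D$. Since $v\notin C$, we have $z\in Z$. The vertex $z$ has no neighbor in $B$, so it has no mate, and by the previous paragraph it is needed. Its only neighbor in $D$ is $v$, and therefore $N_D(v)=\{z\}$. Now $\{v,z\}$ is a component of $G[D]$ disjoint from $B$, a contradiction.

(b) Every vertex of $B$ has a neighbor in $X$ by Lemma~\ref{l:bondy}. Every vertex of $X\cup C$ has a neighbor in $B$, and by~(a) so does every vertex of $A$. Hence $B\cup X$ is a TD-set.

Let $u,v\in Z$ be distinct vertices with the same trace on $B\cup X$. Neither lies in $C$, so both have mates. A mate is determined by the trace on $B$, so they have the same mate $x$. Both $u$ and $v$ therefore have the same trace on $D\setminus\{u,v\}$ as $x$. Thus no vertex of $D$ separates them, and by assumption no vertex of $X$ does.
\end{proof}

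\section{A general upper bound of two-thirds the order}\label{sec:general}

We can now prove the main theorem.

\begin{thm}\label{t:main}
If $G$ is a graph of order $n$ in which every component has order at least~$3$, then
\[
\gLT(G)\le\frac{2n+s(G)}{3}.
\]
\end{thm}

\begin{proof}
For $S\subseteq V$, let $f(S)$ be the number of twin classes of size at least~$2$ that are contained in $S$. Among the minimum LTD-sets choose $D$ so that $f(D)$ is minimum and, subject to this, $G[D]$ has as many edges as possible. Let $B$ be a base of $D$, and put $X=V\setminus D$ and $Z=D\setminus B$. Since $D$ is locating, any twin of a vertex of $X$ lies in $D$.

\begin{clm}\label{c:good}
The pair $(D,B)$ is good.
\end{clm}
\begin{claimproof}
Suppose that $\{v,z\}$ is a component of $G[D]$ disjoint from $B$. It is not a component of $G$, so we may assume that $v$ has a neighbor $x\in X$. Let $b\in B$ be a neighbor of $x$, and let $D^*=D-z+x$.

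The only neighbor of $z$ in $D$ is $v$, which is adjacent to $x$, so $G[D^*]$ has no isolated vertex. The set $B$ identifies $X-x$, while $z$ is adjacent to $v$ and has no neighbor in $B$. Hence $D^*$ is a minimum LTD-set. It induces more edges than $D$, since only $vz$ is lost and both $xv$ and $xb$ are gained.

The vertex $b$ separates $x$ from each of $v$ and $z$, and $v$ separates $x$ from every other vertex of $D$. Thus $x$ has no twin, and so $f(D^*)\le f(D)$. This contradicts the choice of $D$.
\end{claimproof}

The second claim is vacuous when $G$ is twin-free.

\begin{clm}\label{c:twins}
If $T$ is a twin class with $|T\cap Z|\ge2$, then $T\not\subseteq D$.
\end{clm}
\begin{claimproof}
Suppose that $T\subseteq D$, and let $u\in T\cap Z$. As $u$ has a twin in $Z$, it is not in $C$. By Lemma~\ref{l:good}(a), $D-u$ is a TD-set and $u$ has a mate $x$. Since $x\notin T$, some vertex $w$ separates $u$ and $x$, and $w\in X$ by the definition of a mate.

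Let $D^*=D-u+w$, which is a TD-set. The only two vertices outside $D^*$ with the same trace on $B$ are $u$ and $x$, and $w$ separates them. So $D^*$ is a minimum LTD-set.

A twin of $w$ would lie in $D$, and would differ from $u$ because $w\notin T$. It would then have the same neighbors in $\{u,x\}$ as $w$, and so would be a vertex of $D-u$ separating $u$ from its mate. Hence $w$ has no twin, and $f(D^*)=f(D)-1$, a contradiction.
\end{claimproof}

Form a set $R$ by taking all but one vertex of $T\cap Z$ for each twin class $T$ that meets $Z$. By Claim~\ref{c:twins}, a class $T$ contributes at most $\max\{|T|-2,0\}$ vertices, so $|R|\le s(G)$. No two vertices of $Z\setminus R$ are twins, so $B\cup X\cup R$ is an LTD-set by Lemma~\ref{l:good}(b). The minimality of $D$ and Lemma~\ref{l:bondy} now give
\[
|D|\le|B|+|X|+|R|\le 2|X|+s(G)=2(n-|D|)+s(G),
\]
that is, $3|D|\le 2n+s(G)$.
\end{proof}

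The two vertices of a component of order~$2$ are twins, so we obtain the following.

\begin{cor}\label{cor:main}
If a graph $G$ of order $n$ has no three mutual twins and no component of order at most~$2$, then $\gLT(G)\le\frac23n$. In particular, Conjecture~\ref{conj} is true.
\end{cor}

Theorem~\ref{t:main} is tight for every value of $s(G)$. Take any graph $H$, and obtain $G$ by attaching $k_v\ge2$ leaves to each vertex $v$ of $H$. An LTD-set contains each $v$ and at least $k_v-1$ of its leaves, so $\gLT(G)\ge\sum_v k_v$. On the other hand, $2n+s(G)=\sum_v\bigl(2(k_v+1)+(k_v-2)\bigr)=3\sum_vk_v$.

\section{Twin-free graphs attaining the bound}\label{sec:extremal}

Brigham, Carrington and Vitray~\cite{BCV00} showed that the connected graphs of order $n\ge3$ with $\gt(G)=\frac23n$ are $C_3$, $C_6$ and the $2$-coronas of connected graphs. We show that, among twin-free graphs, requiring location creates no further extremal examples. For graphs without $4$-cycles this was proved in~\cite{FH16} by induction. Our proof instead examines the case of equality in Section~\ref{sec:general}.

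\begin{thm}\label{t:extremal}
Let $G$ be a twin-free graph of order $n$ with no isolated vertex. Then $\gLT(G)=\frac23n$ if and only if every component of $G$ is a $6$-cycle or the $2$-corona of a nontrivial connected graph.
\end{thm}

\begin{proof}
The parameter $\gLT$ is additive over components, so by Corollary~\ref{cor:main} we may assume that $G$ is connected. The listed graphs satisfy $\gLT(G)\ge\gt(G)=\frac23n$, and so they attain the bound.

Conversely, let $n=3m$ and $\gLT(G)=2m$. Good pairs exist by Claim~\ref{c:good}. Let $(D,B)$ be an \emph{arbitrary} good pair, with the notation of Section~\ref{sec:prelim}, and put
\[
D'=B\cup X.
\]
By Lemma~\ref{l:good}(b), $D'$ is an LTD-set. Since $|B|\le|X|=m$, we get $|B|=|X|=|Z|=m$, and $D'$ is a minimum LTD-set. Fix a tree $F$ and a bijection $b\mapsto x_b$ as in Lemma~\ref{l:bondy}. The edges $bx_b$ form a perfect matching of $G[D']$. We will repeatedly use the following consequence of Observation~\ref{ob:LTD}:
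\begin{equation}\label{eq:small}
\text{if $|S|=2m-1$ and $S$ identifies $V\setminus S$, then $G[S]$ has an isolated vertex.}
\end{equation}

Our first aim is to show that $A=\emptyset$. Let $M\subseteq X$ be the set of mates of vertices of $A$, and let $W=X\setminus M$ and $Y=A\cup M$. A \emph{cell} consists of a vertex of $M$ and all the vertices of $A$ whose mate it is. Equivalently, if we partition $V\setminus(B\cup C)$ according to traces on $B$, then the cells are the parts of size at least~$2$, and $W$ is the union of the other parts. Define
\[
B_C=\{z_c:c\in C\},\qquad B_M=\{b\in B:x_b\in M\},\qquad I=B_C\cup B_M.
\]
A vertex of $B_C$ has no neighbor in $A$, and hence none in $Y$. In particular, $B_C\cap B_M=\emptyset$.

If $v\in A$ has mate $x$, we call the replacement of $D$ by $D-v+x$ an \emph{exchange}.

\begin{clm}\label{c:exchange}
An exchange produces a good pair with the same base $B$, the same set $C$ and the same cells. Every vertex that separates two vertices of one cell lies in $W$.
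\end{clm}
\begin{claimproof}
The vertices $v$ and $x$ have the same trace on $D-v$. Hence fixing $D-v$ and sending $v$ to $x$ is an isomorphism from $G[D]$ to $G[D-v+x]$, and $B$ is a minimal set identifying $X-x+v$. So $(D-v+x,B)$ is good, the set $C$ is unchanged, and we may keep the vertices $z_c$. The cells and the set $W$ depend only on $B$ and $C$, so they are unchanged too.

By exchanges we can thus prescribe, independently for each cell, which of its vertices lies in $X$. Let $w$ separate two vertices $p,q$ of a cell, and suppose that $w\notin W$. Then $w\in B\cup C\cup Y$ and $w\ne p$, so we can arrange that $p\in X$ and $w\in D$. But then $p$ is the mate of $q$, and $w\in D-q$ separates them, a contradiction.
\end{claimproof}

After an exchange we let $v$ take the place of $x$ in $F$ and in the bijection. Exchanges then preserve $W$, $Y$, $B_C$, $B_M$, and each $x_b$ with $b\notin B_M$. Since the good pair was arbitrary, everything proved below also applies after exchanges.

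\begin{clm}\label{c:I}
If $b\in B_M$, then $N_{D'}(b)=\{x_b\}$. Moreover:
\begin{enumerate}
\item[(a)] no vertex of $B$ has a neighbor in $I$, and every vertex of $Z$ has one;
\item[(b)] if $W'\subseteq W$ contains all vertices of $W$ with a neighbor in $Y$, then $I\cup W'$ identifies $Z$.
\end{enumerate}
\end{clm}
\begin{claimproof}
Let $x=x_b\in M$. Every vertex of $Z+x$ has a neighbor in $B$. A vertex $c\in C$ is separated from the rest of $Z+x$ by $z_c$. Vertices of different cells have different traces on $B$. Two vertices of the same cell are not twins, so by Claim~\ref{c:exchange} a vertex of $W$ separates them. Thus $D'-x$ identifies $Z+x$, and by~\eqref{eq:small} some $b'\in D'$ satisfies $N_{D'}(b')=\{x\}$. Every vertex of $X$ has a neighbor in $B$, so $b'\in B$. As $b'$ is adjacent to $x_{b'}$, we have $b'=b$. This proves the first assertion.

It follows that $b$ has no neighbor in $B$, and that its neighbors in $Y$ are exactly the vertices of the cell of $x_b$. Together with $N_D(z_c)=\{c\}$ for $c\in C$, this gives~(a). It also shows that two vertices of $Z$ with the same trace on $I$ lie in one cell. They are then separated by a vertex of $W$, which has a neighbor in $Y$ and so belongs to $W'$. This gives~(b).
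\end{claimproof}

\begin{clm}\label{c:B}
$B=I$.
\end{clm}
\begin{claimproof}
Suppose that $b\in B\setminus I$, and let $y=x_b\in W$. The vertex $b$ is adjacent to $y$ and has no neighbor in $I$, so by Claim~\ref{c:I} the set $D'-b$ identifies $Z+b$. By~\eqref{eq:small}, $G[D'-b]$ has an isolated vertex. In view of the perfect matching of $G[D']$, this vertex is $y$. Thus
\[
N_{D'}(y)=\{b\}.
\]
In particular, $y$ has no neighbor in $I\cup M$. The same holds after any exchange, so $y$ has no neighbor in $Y$.

By Claim~\ref{c:I}, applied with $W'=W-y$, the set $D'-y$ identifies $Z+y$. Using~\eqref{eq:small} and the perfect matching again, we get $N_{D'}(b)=\{y\}$. Let $c$ be a neighbor of $b$ in $D$. Then $c\notin B$. Also $c\notin A$, since otherwise $b$ would be adjacent to the mate of $c$, which lies in $M$. Hence $c\in C$. Let $z=z_c$ and $w=x_z$, so that $w\in W-y$.

\smallskip
\emph{Case 1: $w$ has no neighbor in $Y$.} Let $S=(D'\setminus\{y,w\})+c$, whose complement is $(Z-c)\cup\{y,w\}$. By Claim~\ref{c:I}(b), the subset $I\cup(W\setminus\{y,w\})$ of $S$ identifies $Z-c$. The vertex $w$ is the only vertex outside $S$ adjacent to $z$. The vertex $y$ is adjacent to $b$, and is the only vertex outside $S$ with no neighbor in $I$. So $S$ identifies its complement. However, $G[S]$ is spanned by the path $bcz$ and the edges $b'x_{b'}$ with $b'\in B\setminus\{b,z\}$. This contradicts~\eqref{eq:small}.

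\smallskip
\emph{Case 2: $w$ has a neighbor in $Y$.} After an exchange, which does not affect $b,y,c,z,w$, we may assume that this neighbor lies in $M$. Let $S=(D'\setminus\{y,z\})+c$, whose complement is $(Z-c)\cup\{y,z\}$. Since $z$ has no neighbor in $Z-c$, Claim~\ref{c:I} shows that $(I-z)\cup(W-y)$ identifies $Z-c$, and that each vertex of $Z-c$ has a neighbor in $I-z$. The vertices $y$ and $z$ have no neighbor in $I$, are adjacent to $b$ and $c$ respectively, and are separated by $b$. So $S$ identifies its complement. The edge $bc$ and the edges $b'x_{b'}$ with $b'\in B\setminus\{b,z\}$ cover $S-w$, and $w$ has a neighbor in $M\subseteq S$. Again this contradicts~\eqref{eq:small}.
\end{claimproof}

By Claims~\ref{c:I} and~\ref{c:B}, the set $B$ is independent and $W=\{x_z:z\in B_C\}$. Moreover,
\[
|A|=m-|C|=|B|-|B_C|=|B_M|=|M|,
\]
so each cell has exactly two vertices.

\begin{clm}\label{c:A}
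$A=\emptyset$.
\end{clm}
\begin{claimproof}
Suppose that $\{v,x\}$ is a cell, with $v\in A$ and $x=x_b$. The vertex $b$ is adjacent to $v$, and since $v\notin C$ it has another neighbor $c$ in $D$. By Claim~\ref{c:I}, $c$ lies neither in $B$ nor in another cell, so $c\in C$. Let $z=z_c$.

We first show that $x_z$ is the only vertex that can separate $v$ and $x$. Let $w$ separate them. By Claim~\ref{c:exchange}, $w\in W$, so $w=x_{z'}$ with $z'=z_{c'}$ for some $c'\in C$. Suppose that $c'\ne c$, and let
\[
S=(D\setminus\{v,c'\})+w.
\]
Every vertex of $S\setminus B$ has a neighbor in $B\subseteq S$. The vertex $b$ is adjacent to $c$, the vertex $z'$ is adjacent to $w$, and each other vertex of $B=B_C\cup B_M$ has a neighbor in $(C-c')\cup(A-v)$. So $G[S]$ has no isolated vertex. The complement of $S$ is $(X-w)\cup\{v,c'\}$, and $B+w$ identifies $X-w+v$. The trace of $c'$ on $B_C$ is $\{z'\}$. No other vertex outside $S$ has this trace: those in $M+v$ have no neighbor in $B_C$, and those in $W-w$ have a neighbor in $B_C-z'$. This contradicts~\eqref{eq:small}. Hence $c'=c$, and as $G$ is twin-free, $w=x_z$ is the unique vertex separating $v$ and $x$.

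Let $p$ be the parent of $w$ in $F$. If $p=r$, then after exchanging $v$ and $x$ and swapping their names if necessary, we may assume that $v$ is adjacent to $w$. Suppose that $p\neq r$. Vertices of $M$ have no descendants, by Claim~\ref{c:I} and Lemma~\ref{l:bondy}(a), so $p\in W-w$. Thus $p$ is adjacent to both or neither of $v$ and $x$, whereas $w$ is adjacent to exactly one. So one of $v$ and $x$ separates $w$ and $p$, and we may similarly assume that it is $v$. In both cases, Lemma~\ref{l:bondy}(b) shows that $B-z+v$ identifies $X$.

Now consider $D-z$, whose complement is $X+z$. The vertex $z$ is adjacent to $c$ and has no neighbor in $B$. By Lemma~\ref{l:bondy}(b), a vertex of $X$ has no neighbor in $B-z$ only if it is $w$ and $p=r$, and then $v$ separates it from $z$. Thus $D-z$ identifies its complement. The only neighbor of $z$ in $D$ is $c$, which is adjacent to $b$, so $G[D-z]$ has no isolated vertex. This contradicts~\eqref{eq:small}.
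\end{claimproof}

We now have $Z=C$ and $B=B_C$. So, for every good pair, $B$ is independent and the edges of $G$ between $B$ and $Z$ form a perfect matching. In particular, $B$ is a minimal set identifying $Z$, that is, a base of $D'$. Every component of $G[D']$ meets $B$, so $(D',B)$ is also a good pair. Applying our conclusion to this pair, we see that the edges between $B$ and $X$ form a perfect matching as well. Therefore each $b\in B$ has degree~$2$ in $G$, and the sets $N[b]$ with $b\in B$ partition $V$.

If each set $N(b)$ with $b\in B$ contains a leaf of $G$, then $G$ is the $2$-corona of a connected graph. That graph is nontrivial because $P_3$ has twins, and we are done.

So let $N(b)=\{p,q\}$ contain no leaf, where $b\in B$. Each of $p$ and $q$ has a neighbor outside $N[b]$, since otherwise it would be a twin of $b$. Let $p'$ and $q'$ be any such neighbors of $p$ and $q$, respectively. They may coincide, and neither is in $B$.

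Suppose that $\{p',q'\}\ne N(b')$ for all $b'\in B$. Then there is a set $U$ that consists of one vertex of $N(b')$ for each $b'\in B$ and contains $p$, $p'$ and $q'$. Let $S=(B-b)\cup U$. As $p$ is adjacent to $p'$, the graph $G[S]$ has no isolated vertex. The vertices $b$ and $q$ have no neighbor in $B-b$, are adjacent to $p$ and $q'$ respectively, and are separated by $q'$. The other vertices outside $S$ have distinct one-element traces on $B-b$. This contradicts~\eqref{eq:small}.

Hence, for every choice of $p'$ and $q'$, we have $\{p',q'\}=N(b')$ for some $b'\in B$. Each of $p'$ and $q'$ thus determines the other, so both are unique. The set $N(b')$ contains no leaf, so by the same argument the only neighbors of $p'$ and $q'$ outside $N[b']$ are $p$ and $q$, respectively. Since $G$ is connected, it consists of the $6$-cycle $bpp'b'q'qb$ and possibly the chords $pq$ and $p'q'$. If there is a chord, say $pq$, then $\{p,q,p'\}$ is an LTD-set of size~$3$: the traces of $b$ and $b'$ are $\{p,q\}$ and $\{p'\}$, and that of $q'$ contains $q$ but not $p$. As $\gLT(G)=4$, there is no chord, and $G$ is a $6$-cycle.
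\end{proof}

By Theorem~\ref{t:extremal}, all other connected twin-free graphs of order $3m$ satisfy $\gLT(G)\le2m-1$. This is best possible for every $m\ge3$, as split graphs constructed in~\cite{CFHHW24} attain this value.

\section{Graphs with minimum degree two}\label{sec:mindegree}

Apart from $C_6$, the connected extremal graphs have leaves, so one might expect a smaller constant for graphs without leaves. Foucaud and Henning~\cite{FH16} asked whether $\gLT(G)\le\frac35n$ holds for twin-free graphs of minimum degree~$2$. The next result shows that no constant below $\frac23$ works, even for connected graphs and with finitely many exceptions allowed.

\begin{prop}\label{p:theta}
For every $k\ge2$ there is a connected twin-free bipartite graph $G$ of order $n=3k+2$ and minimum degree~$2$ with $\gLT(G)=2k=\frac23(n-2)$.
\end{prop}

\begin{proof}
Let $G$ consist of two vertices $u$ and $v$ joined by $k$ internally disjoint paths $ua_ib_ic_iv$, where $1\le i\le k$. This graph is bipartite and has minimum degree~$2$ and girth~$8$, so it is twin-free. The set $\{a_i,b_i:i<k\}\cup\{b_k,c_k\}$ is an LTD-set of size $2k$.

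Let $D$ be any LTD-set. For each $i$ it contains $a_i$ or $c_i$, since $b_i$ has a neighbor in $D$. Call $i$ \emph{light} if $|D\cap\{a_i,b_i,c_i\}|=1$. If no index is light, then $|D|\ge2k$. If some index $i$ is light, then $b_i\notin D$, so $u,v\in D$, and either $N_D(a_i)=\{u\}$ with $a_i\notin D$, or $N_D(c_i)=\{v\}$ with $c_i\notin D$. Since $D$ is locating, at most two indices are light. Hence $|D|\ge(2k-2)+2=2k$.
\end{proof}

\section{Conclusion}\label{sec:conclu}

For twin-free graphs, the two-thirds bound on the total domination number and the description of its extremal graphs both remain valid for the location-total domination number. In particular, this settles the bipartite case of Conjecture~\ref{conj}, which was singled out in~\cite{FH16}.

Two problems suggest themselves. The first is to describe the graphs with twins for which equality holds in Theorem~\ref{t:main}. The second, in view of Proposition~\ref{p:theta}, is to find the best constant for large connected twin-free graphs of minimum degree at least~$3$. The conjectured bound $\frac12n$ for locating-dominating sets is not settled by our argument.

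\end{document}
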